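\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of sharp local smoothing for curve averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gan, Maldague and Oh on sharp local smoothing for averages over nondegenerate curves in $\R^n$. The only substantial result quoted is decoupling for moment curves of degree less than $n$. The main new step is a bilinear argument which derives the required $\ell^{p/2}$-function estimate in degree $k$ from decoupling in degrees $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$.
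\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let $\ga:[0,1]\to\R^n$ be a smooth curve which is nondegenerate, meaning that $\det(\ga',\dots,\ga^{(n)})$ has no zeros. Given $\chi\in C^\infty(\R)$ with support in $[0,1]$, put
\[
A_tf(x):=\int_\R f(x-t\ga(s))\chi(s)\,ds .
\]
The purpose of this paper is to give a new proof of the following theorem.

\begin{theorem}[Gan--Maldague--Oh \cite{GMO}]\label{mainthm}
Let $2\le p<\infty$ and $\sigma<\sigma(p,n):=\min\{\frac1n,\frac1n(\frac12+\frac2p),\frac2p\}$. Then every $f\in L^p(\R^n)$ satisfies
\[
\Big(\int_1^2\|A_tf\|_{L^p_\sigma(\R^n)}^p\,dt\Big)^{\frac1p}\lesssim_{p,\sigma,\ga,\chi}\|f\|_{L^p(\R^n)} .
\]
\end{theorem}

Estimates of this kind go back to Sogge \cite{Sog} and Mockenhaupt--Seeger--Sogge \cite{MSS}. The planar case is due to Guth--Wang--Zhang \cite{GWZ}. Pramanik--Seeger \cite{PS} treated space curves for large $p$, and Ko--Lee--Oh \cite{KLO} reached $p\ge4n-2$ in higher dimensions. Beltran--Hickman \cite{BH} discovered the middle term of $\sigma(p,n)$; with their example, the theorem is known to be sharp apart from the endpoint in $\sigma$. The critical exponents are $p=4$ and $p=4n-4$.

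Besides van der Corput's lemma and interpolation, we quote only the decoupling theorem of Bourgain--Demeter--Guth \cite{BDG}, which \cite{GMO} also takes as given. We use no result of \cite{GMO} or \cite{GWZ}. When $n=2$, the decoupling that we need is Plancherel's theorem.

\subsection{Main obstacle}
Suppose that $F_1,\dots,F_N$ have Fourier supports in the canonical boxes along a moment curve. Below the critical exponent, decoupling bounds $\|\sum F_J\|_p^p$ by about $N^{p/2-1}\sum\|F_J\|_p^p$. This is too weak for Theorem \ref{mainthm} by a factor of $N$. The insight of \cite{GMO} is to prove instead
\begin{equation}\label{model}
\Big\|\sum_JF_J\Big\|_p^p\lessapprox N^{\frac p2-2}\int\Big(\sum_J|F_J|^{\frac p2}\Big)^2 ,
\end{equation}
which keeps track of how the $F_J$ overlap in space. Their proof of \eqref{model} is an induction on dimension that alternates between curves and cones. It uses multilinear restriction, pruning of wave packets and several bootstrapping arguments. Further long arguments describe the Fourier transform of the cone measure and carry \eqref{model} over to the resulting planks.

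\subsection{Ideas of the proof of Theorem \ref{mainthm} for \texorpdfstring{$n=3$}{n=3}}
We discuss $p=8$. There are three points.

The first is that \eqref{model} is easy in the range that we need. By a broad-narrow argument, it is enough to estimate $\int|F_\tau|^2|F_{\tau'}|^6$ for two separated arcs. Each factor is locally constant on planes along which the other can be decoupled. We use orthogonality for $F_\tau$ in $L^2$ and the parabola for $F_{\tau'}$ in $L^6$, alternately, until both arcs are divided to length $1/N$. The total loss is $N^0\cdot N^2=N^{p/2-2}$. In degree $k=l+l'$, the identity $8=2+6$ becomes $4k-4=(4l-2)+(4l'-2)$.

The second is that we never compute the multiplier of $A_t$. We attach to a space-time frequency $\zeta$ the function $\phi_\zeta(s)=(\ga(s),1)\cdot\zeta$, and we insert cutoffs in its Taylor coefficients under the integral in $s$. After one nonstationary term is discarded, Fubini's theorem writes $A_tf$ as an average of sums $\sum_sF_s$, where each $F_s$ has Fourier support in a plank.

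The third is that we freeze all of these Taylor coefficients at once, up to a small relative error. At all but a few scales a single coefficient, say the $k$th, then dominates, and $\phi_\zeta$ looks like a fixed multiple of $(X-s)^k$. These polynomials form a moment curve. Hence a single high/low recursion handles all shapes of planks, and no estimate for a cone is needed.

\subsection{Remarks}
The overall plan comes from \cite{GMO}. In particular, we take from there the $\ell^{p/2}$ functional and the recursion which treats high frequencies by orthogonality and low frequencies by decoupling in lower degree \cite[Sections 7--9]{GMO}. That recursion builds on \cite{GWZ,Mal}. Freezing coefficients is a form of the truncation argument of \cite{PS}, which is also used in \cite{GWZ,GMO}. Decompositions according to the derivatives of $\phi_\zeta$ appear in \cite{BGHS,KLO}. Lemma \ref{steplem} is a version of the lower degree decoupling lemma of Guo--Li--Yung--Zorin-Kranich \cite[Section 3]{GLYZ}, which was inspired by Wooley \cite{Woo}. Other sources are named where they are used. As far as we know, the use of that lemma to prove \eqref{model} is new, as is the reduction of all planks to one recursion.

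\subsection{Organization of the paper}
Section \ref{sec2} states the $\ell^{p/2}$-function estimate and the decoupling theorem. Section \ref{sec3} reduces Theorem \ref{mainthm} to a main estimate, Theorem \ref{mainest}, and a square function bound, Proposition \ref{sqprop}. Section \ref{sec4} contains two Kakeya-type lemmas and the proof of that proposition. The remaining implications
\[
\text{decoupling}\ \Longrightarrow\ \text{Theorem \ref{curvethm}}\ \Longrightarrow\ \text{Theorem \ref{mainest}}
\]
occupy Sections \ref{sec5} and \ref{sec6}.

\subsection{Notations}\hfill

\noindent$\bullet$ Intervals have the form $I=[s_I,s_I+|I|)$. If functions $F_s$ or $F_J$ are indexed by points or by short intervals, then $F_I$ is the sum of those whose index lies in $I$.

\noindent$\bullet$ We fix $\beta\in C_c^\infty(-2,2)$ with $\beta=1$ on $[-1,1]$, and put $\beta(y):=\prod_j\beta(y_j)$ for vectors $y$.

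\noindent$\bullet$ For a polynomial $P$, the norm of its coefficient vector is $|P|$, and $\osc_IP:=\sup_IP-\inf_IP$.

\noindent$\bullet$ $A\lessapprox B$ means that $A\lesssim_{\alpha}R^{\alpha}B$ for all $\alpha>0$. In Sections \ref{sec2} and \ref{sec5}, $N$ takes the place of $R$.

\noindent$\bullet$ Implicit constants may depend on $n,p,\ga,\chi$ and on the parameter $\e$ of Section \ref{sec3}. A constant $C$ in an exponent depends only on $n$.

\section{\texorpdfstring{$\ell^{p/2}$}{l(p/2)}-function estimates}\label{sec2}

Let $\cP_k$ be the affine space of real monic polynomials of degree $k$ in a variable $X$. We identify it with the frequency space $\R^k$ through the lower coefficients. The curve $u\mapsto(X-u)^k$ is an affine image of the moment curve, and its canonical box over an interval $J\subset[0,1]$ is
\[
\theta_k(J):=\{P\in\cP_k:\ |P^{(j)}(s_J)|\le C_0|J|^{k-j},\ 0\le j<k\}.
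\]
The constant $C_0$ may be enlarged a bounded number of times without comment, and implicit constants depend on it. With this convention, Taylor's formula gives $\theta_k(J)\subset\theta_k(I)$ for $J\subset I$. Moreover, $\theta_k(J)$ contains its own $O(|J|^k)$-neighborhood. The map $P\mapsto|I|^{-k}P(s_I+|I|X)$ takes $\theta_k(J)$ to $\theta_k((J-s_I)/|I|)$.

\begin{theorem}\label{curvethm}
Let $k\ge2$, $p\ge4$ and $e_k:=\max\{\frac p2-2,\,p-2k\}$. Let $N$ be a power of $2$, and let $J$ run over the dyadic intervals of length $1/N$ in $[0,1)$. If the $F_J$ are Schwartz functions on $\R^k$ with $\supp\wh F_J\subset\theta_k(J)$, then
\[
\Big\|\sum_JF_J\Big\|_p^p\lessapprox N^{e_k}\int\Big(\sum_J|F_J|^{\frac p2}\Big)^2 .
\]
\end{theorem}

We will deduce this from the following result.

\begin{theorem}[Decoupling \cite{BDG}]\label{bdg}
Let $l\ge1$ and $m\ge2$. Divide an interval in $[0,1]$ into $N$ equal intervals $J$, where $N$ is a power of $2$. If the $F_J$ are Schwartz functions on $\R^l$ with $\supp\wh F_J\subset\theta_l(J)$, then
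\[
\Big\|\sum_JF_J\Big\|_m\lessapprox\big(1+N^{\frac12-\frac{l(l+1)}{2m}}\big)\Big(\sum_J\|F_J\|_m^2\Big)^{\frac12}.
\]
\end{theorem}

For $m=l(l+1)$, this formulation is \cite[Theorem 1.2 and Lemma 3.6]{GLYZ} after rescaling. The other exponents follow by the usual interpolation with $m=2$ and $m=\infty$. Every integer $l$ satisfies $1+\frac{l(l+1)}2\ge2l$, so H\"older's inequality gives
\begin{equation}\label{dec}
\Big\|\sum_JF_J\Big\|_m^m\lessapprox N^{d_l(m)}\sum_J\|F_J\|_m^m,\qquad d_l(m):=\max\Big\{\frac m2-1,\ m-2l\Big\}.
\end{equation}

Theorem \ref{curvethm} and \eqref{dec} have \emph{cylindrical forms}. In these the $F_J$ are functions on some $\R^\nu$, and we assume only that a surjective affine map $T$ sends each $\supp\wh F_J$ into the corresponding box. Indeed, after a modulation and a linear change of variables $T$ is a coordinate projection, and we may freeze the remaining variables.

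\subsection{Comparison to previous work}
For $p\le4k-4$, Theorem \ref{curvethm} is a special case of \cite[Theorem 5.2]{GMO}, which gives \eqref{model} for $4\le p\le k^2+k-2$. That larger range is needed for the wave envelope and Bochner--Riesz theorems of \cite{GMO}, which we do not reprove. It is not needed for Theorem \ref{mainthm}.

Jeong--Oh \cite{JO} recover the wave envelope estimate for moment curves from a stronger, amplitude dependent estimate, whose proof rests on the square function theorems of \cite{Mal,GM}. Gan--Oh--Shin \cite{GOS} use the estimates of \cite{GMO} as an input in their solution of the helical maximal problem. Cushman--Demeter--Wu \cite{CDW} have another proof of the square function estimate of \cite{GWZ}, with the sharp logarithmic loss.

\section{Reduction of Theorem \ref{mainthm} to the main estimate}\label{sec3}

Fix $\e>0$ such that $1/\e$ is an integer larger than $4n^2$, and let $R$ be large in terms of $\e$. Choose a power of two $K\in[R^{\e^2},2R^{\e^2})$, and put
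\[
L:=K^{1/\e}\sim R^\e,\qquad\eta:=L^{-n}.
\]
Except in Section \ref{sec5}, we now let
\[
p\in\{4,4n-4\},\qquad\kappa:=p\,\sigma(p,n)=\min\Big\{\frac1n\Big(\frac p2+2\Big),\,2\Big\}.
\]
We will show that all Schwartz functions $f$ with $\supp\wh f\subset\{R/2\le|\xi|\le2R\}$ satisfy
\begin{equation}\label{goal}
\int_1^2\|A_tf\|_p^p\,dt\lesssim L^CR^{-\kappa}\|f\|_\infty^{p-2}\|f\|_2^2 .
\end{equation}

This implies Theorem \ref{mainthm}. To see this, compose $f\mapsto A_tf(x)$ with a smooth projection to $|\xi|\sim R$, and view the result as an operator into functions on $\R^n\times[1,2]$. Its norm is $O(1)$ on $L^\infty$, and it is $O(R^{-1/n})$ on $L^2$ by van der Corput's lemma. By \eqref{goal}, it is of restricted type $(p,p)$ with constant $O(R^{-\sigma(p,n)+C\e})$ for $p=4$ and $p=4n-4$. Between consecutive members of $\{2,4,4n-4,\infty\}$, the function $\sigma(p,n)$ is affine in $1/p$. So the Marcinkiewicz theorem for restricted types \cite[Chapter V]{SW} gives the strong bound $O(R^{-\sigma(p,n)+C\e})$ at all intermediate exponents. Interpolating between nearby exponents gives it at $4$ and $4n-4$ as well. It remains to take $\e$ small and sum over dyadic $R$.

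\subsection{Reduction to polynomial curves}
Split $\chi$ into $O(1/\eta)$ pieces, each supported in an interval $[s_0,s_0+\eta)$ with $s_0\in[0,1]$, and each with $j$th derivative $O(\eta^{-j})$. At a cost of $L^C$, we may treat one piece, which we call $\chi$ again. On its support, $\ga$ differs by $O(R^{-2})$ from its Taylor polynomial of degree $1/\e$ at $s_0$. By Bernstein's inequality, replacing $\ga$ with this polynomial changes $A_tf$ by $O(R^{-1}\|f\|_p)$ in $L^p$. Such an error is acceptable in \eqref{goal}.

After translating $s$, we may therefore assume that $\ga$ is a polynomial of degree $O(1)$ with coefficients $O(1)$. It is uniformly nondegenerate on $I_0:=[0,\eta)$, and $I_0$ contains $\supp\chi$.

For $\zeta=(\xi,\xi_{n+1})\in\R^{n+1}$, define
\[
\phi_\zeta(s):=\xi\cdot\ga(s)+\xi_{n+1},\qquad c_j(s)=c_j(s,\zeta):=\phi_\zeta^{(j)}(s)/j!\,.
\]
For $j\ge1$, the coefficient $c_j$ depends only on $s$ and $\xi$. If $s\in I_0$, then $c_0(s),\dots,c_n(s)$ are linear coordinates on $\R^{n+1}$, and
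\begin{equation}\label{nondeg}
\max_{1\le j\le n}|c_j(s)|\sim|\xi|,\qquad|c_j(s)|\lesssim|\xi|\quad(j>n).
\end{equation}
The equivalence of norms on polynomials of bounded degree then gives
\begin{equation}\label{osc}
\osc_I\phi_\zeta\sim\max_{1\le j\le n}|I|^j|c_j(s)|\qquad(s\in I\subset I_0).
\end{equation}

\subsection{Dyadic decomposition of the symbol}
For $\de\in2^\Z$, put
\[
y_\de(s,\xi):=\big(L^{-1}\de c_1(s),\ \de^2c_2(s),\dots,\de^nc_n(s)\big),\qquad b(y):=\beta(y)-\beta(2y_1,2^2y_2,\dots,2^ny_n).
\]
For $\xi\neq0$, the sum $\sum_\de b(y_\de)$ telescopes to $1$. Since $|y|\sim1$ on $\supp b$, \eqref{nondeg} shows that only the $O(\log R)$ values with $R^{-1}\lesssim\de\lesssim R^{-1/n}$ contribute when $|\xi|\sim R$. We fix one of them. Write $b=b_0+b_1$ with smooth $b_0,b_1$ supported in $\supp b$, where
\[
\max_{j\ge2}|y_j|\sim1\ \text{ on }\supp b_0,\qquad|y_1|\sim1\ \text{ on }\supp b_1 .
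\]

The contribution of $b_1$ to $A_t$ has the multiplier
\[
\int e^{-it\xi\cdot\ga(s)}\,b_1(y_\de(s,\xi))\chi(s)\,ds .
\]
For $|\xi|\sim R$, on the support of the integrand we have $\de|c_1|\sim L$ and $\de^j|c_j|\lesssim1$ for all $j\ge2$. (For $j>n$, use $R\de^n\lesssim1$.) Thus, in the variable $s/\de$, the phase has first derivative of size $L$ and bounded higher derivatives, and the amplitude has bounded derivatives. Differentiation in $\xi$ produces amplitudes of the same kind. By repeated integration by parts, the multiplier and each of its derivatives are $O(R^{-M})$ on $|\xi|\sim R$ for every $M$, uniformly in $t\in[1,2]$. So this contribution is $O(R^{-1}\|f\|_p)$ in $L^p$.

The contribution of $b_0$ vanishes unless $R^{-1/2}\lesssim\de\lesssim R^{-1/n}$, which we assume from now on. Choose a Schwartz function $\psi$ with $|\psi|\ge1$ on $[1,2]$ and $\supp\wh\psi\subset[-1,1]$. Define
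\begin{equation}\label{Fs}
\wh{f_s}(\xi):=b_0(y_\de(s,\xi))\wh f(\xi),\qquad F_s(x,t):=\psi(t)f_s(x-t\ga(s)).
\end{equation}
We have to estimate $\int\chi(s)F_s\,ds$ in $L^p(\R^{n+1})$. By Fubini's theorem and Minkowski's inequality,
\begin{equation}\label{fubini}
\Big\|\int\chi(s)F_s\,ds\Big\|_p\le\de\,\sup_S\Big\|\sum_{s\in S}\chi(s)F_s\Big\|_p,
\end{equation}
where $S$ runs over the sets $(s'+\de\Z)\cap I_0$, $s'\in\R$. Fix such a set $S$. Each dyadic interval of length $\de$ in $I_0$ contains exactly one point of $S$. Since $\wh F_s(\zeta)=\wh\psi(c_0(s))\wh{f_s}(\xi)$, the Fourier support of $F_s$ lies in
\[
\Pi_s:=\Big\{\zeta:\ |\xi|\sim R,\quad|c_0(s)|\le1,\quad\de|c_1(s)|\le2L,\quad\max_{2\le j\le n}\de^j|c_j(s)|\sim1\Big\}.
\]

\begin{theorem}[Main estimate]\label{mainest}
If $F_s$, $s\in S$, are any Schwartz functions on $\R^{n+1}$ with $\supp\wh F_s\subset\Pi_s$, then
\[
\de^p\Big\|\sum_{s\in S}F_s\Big\|_p^p\lesssim L^CR^{-\kappa}\int\Big(\sum_{s\in S}|F_s|^{\frac p2}\Big)^2 .
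\]
\end{theorem}

\begin{proposition}\label{sqprop}
The functions in \eqref{Fs} satisfy $\|F_s\|_\infty\lesssim\|f\|_\infty$ and
\[
\int\Big(\sum_{s\in S}|F_s|^2\Big)^2\lesssim L^C\|f\|_\infty^2\|f\|_2^2 .
\]
\end{proposition}

Apply Theorem \ref{mainest} to the functions $\chi(s)F_s$, and then use $|F_s|^{p/2}\lesssim\|f\|_\infty^{p/2-2}|F_s|^2$ and Proposition \ref{sqprop}. Together with \eqref{fubini}, this gives \eqref{goal}.

\section{Kakeya-type estimates}\label{sec4}

A real polynomial $\phi$ of degree at most $D$ has at most $D$ intervals of monotonicity. Consequently
\begin{equation}\label{var}
\int_{\{|\phi|\le\rho\}}|\phi'(s)|\,ds\le2D\rho\qquad(\rho>0).
\end{equation}
Both lemmas of this section follow from this inequality.

\begin{lemma}\label{overlap}
Let $\phi$ be as above, and let $\rho,\rho'>0$. In any family of disjoint intervals, at most $2D\rho/\rho'$ members $I$ satisfy both $\sup_I|\phi|\le\rho$ and $\osc_I\phi\ge\rho'$.
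\end{lemma}

\begin{proof}
Each such interval contributes at least $\rho'$ to the integral in \eqref{var}.
\end{proof}

\subsection{Weight functions}
For $d,m\ge1$, fix a smooth even function $G_{d,m}\sim(1+|y|)^{-(d+2)/m}$ on $\R^d$ with bounded derivatives and with Fourier support in the unit ball. One can convolve $(1+|y|)^{-(d+2)/m}$ with the square of a real even Schwartz function of small Fourier support. Put $W:=G_{d,1}$, so that $\wh W\in C_c^1$ and $G_{d,m}^m\sim W$.

Given a linear map $\La:\R^\nu\to\R^d$, define an even positive measure $w_\La$ on $\R^\nu$ by
\[
g*w_\La(z):=\int_{\R^d}g(z-\La^Ty)W(y)\,dy .
\]
Its mass is $\sim1$, and its Fourier transform is $\wh W(\La\zeta)$. Suppose that $\wh\omega(\zeta)=\varphi(\La\zeta-v)$, where $v\in\R^d$ and $\varphi$ lies in a bounded subset of $C_c^\infty(\R^d)$. Then $|\varphi^\vee|\lesssim W$, so H\"older's inequality gives
\begin{equation}\label{jensen}
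|g*\omega|^m\lesssim|g|^m*w_\La\qquad(m\ge1).
\end{equation}

The next lemma lets us discard weights whenever they appear. In dual form, it is a variant of C\'ordoba's bound for maximal averages in directions taken from a curve \cite{Cor}, and we prove it by the Rademacher--Menshov argument. A statement of this kind for planks is derived from the results of \cite{GMO} in \cite[Section 3.2]{GOS}.

\begin{lemma}\label{removal}
Let $\La(s):\R^\nu\to\R^d$ be a linear map whose entries are polynomials in $s$ of degree at most $D$. For any real numbers $s_1,\dots,s_N$ and nonnegative $g_1,\dots,g_N\in L^2(\R^\nu)$,
\[
\Big\|\sum_ig_i*w_{\La(s_i)}\Big\|_2\lesssim_{d,D}\log(2N)\Big\|\sum_ig_i\Big\|_2 .
\]
\end{lemma}

\begin{proof}
We may assume that $s_1\le\dots\le s_N$ and that $N$ is a power of $2$. Put $\mu_i:=w_{\La(s_i)}$ and $\mu_0:=0$. The function $\nabla\wh W$ is bounded and supported in the unit ball. Applying \eqref{var} to each coordinate of $\La(s)\zeta$, we see that $s\mapsto\wh W(\La(s)\zeta)$ has total variation $O(1)$. Hence $\sum_i|\wh\mu_i-\wh\mu_{i-1}|\lesssim1$ pointwise.

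For a dyadic interval of indices $B=(a,a']$, put $\mu_B:=\mu_{a'}-\mu_a$. Then $\sum_{|B|=2^j}|\wh\mu_B|^2\lesssim1$ for each $j$. Every $\mu_i$ is a sum of measures $\mu_B$, with at most one $B$ of each length. Therefore
\[
\max_i|h*\mu_i|\le\sum_{2^j\le N}\Big(\sum_{|B|=2^j}|h*\mu_B|^2\Big)^{\frac12}.
\]
By Plancherel's theorem, the right hand side has $L^2$ norm $O(\log(2N)\|h\|_2)$. The lemma follows by duality, because $|\int h\sum_ig_i*\mu_i|\le\int(\sum_ig_i)\max_i|h*\mu_i|$.
\end{proof}

\subsection{Proof of Proposition \ref{sqprop}}
This is the counterpart of \cite[Proposition 9.4]{GMO}, and it uses the same high/low idea from \cite{GWZ}. For any $g\in L^2(\R^n)$, define $g_s$ as in \eqref{Fs}. Writing $Y_s$ for the transpose of the linear map $y_\de(s,\cdot)$, we have
\begin{equation}\label{kernel}
g_s(x)=\int g(x-Y_sy)\,b_0^\vee(y)\,dy .
\end{equation}
This gives $\|F_s\|_\infty\lesssim\|f\|_\infty$.

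If $b_0(y_\de(s,\xi))\ne0$, then $|\xi|\lesssim L\de^{-n}$ by \eqref{nondeg}. So the polynomial $\de\,\xi\cdot\ga'$ has size $O(L)$ and oscillation $\gtrsim1$ on the dyadic interval of length $\de$ containing $s$. By Lemma \ref{overlap}, each $\xi$ has this property for $O(L)$ points $s\in S$. Hence
\begin{equation}\label{bessel}
\sum_{s\in S}\|g_s\|_2^2\lesssim L\|g\|_2^2 .
\end{equation}

For a dyadic interval $I\subset I_0$ with $|I|\ge\de$, put
\begin{equation}\label{LaI}
\La_I\zeta:=\big(|I|^jc_j(s_I,\zeta)\big)_{j=1}^n,\qquad H_I:=\sum_{s\in S\cap I}|F_s|^2 .
\end{equation}
We claim that
\begin{equation}\label{localorth}
\|H_I*w_{\La_I}\|_\infty\lesssim L^{n+1}\|f\|_\infty^2 .
\end{equation}
Let $U:=\{\sum_{j=1}^ny_j|I|^j\ga^{(j)}(s_I)/j!:|y_j|\le1\}\subset\R^n$, so that $\La_I^T[-1,1]^n=U\times\{0\}$. It suffices to bound the average of $H_I(\cdot,t)$ over $x_0+U$, uniformly in $x_0$ and $t$.

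The box $U$ contains a ball of radius $\sim|I|^n$. So for $s\in I$, Taylor's formula gives $\ga(s)-\ga(s_I)\in C_1U$ and $Y_sy\in C_1|y|U$, with $C_1=O(1)$. Let $g$ be the restriction of $f$ to $x_0-t\ga(s_I)+2C_1(L+|t|)U$, where we take $C_1\ge1$. If $x\in x_0+U$ and $s\in I$, then only $|y|>L$ contributes to $(f-g)_s(x-t\ga(s))$ in \eqref{kernel}. This quantity is therefore $O(R^{-1}\|f\|_\infty)$. Since $\#S\lesssim R$, \eqref{bessel} shows that the average is
\[
\lesssim|\psi(t)|^2\big(L|U|^{-1}\|g\|_2^2+\|f\|_\infty^2\big)\lesssim|\psi(t)|^2L(L+|t|)^n\|f\|_\infty^2 .
\]
This proves \eqref{localorth}.

Now let $\wt H_I$ have Fourier transform $\beta(\La_I\zeta)\wh H_I(\zeta)$. Put $h_I:=H_I-\wt H_I$ if $|I|=\de$, and $h_I:=\wt H_{I'}+\wt H_{I''}-\wt H_I$ if $|I|>\de$, where $I',I''$ are the halves of $I$. Telescoping gives
\[
H_{I_0}=\wt H_{I_0}+\sum_{\de\le r\le\eta}\ \sum_{|I|=r}h_I .
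\]
By \eqref{jensen} and \eqref{localorth}, both $h_I$ and $\wt H_I$ have $L^\infty$ norm $O(L^{n+1}\|f\|_\infty^2)$ and $L^1$ norm $O(\|H_I\|_1)$.

Suppose that $\wh h_I(\zeta)\ne0$. Then $|\phi_\zeta(s)|\le2$ for some $s\in I$, because $\zeta\in\Pi_s-\Pi_s$ for some $s\in S\cap I$. We also have $1\lesssim\osc_I\phi_\zeta\lesssim L$, by \eqref{osc}. Indeed, if the oscillation were small, then all cutoffs in the definition of $h_I$ would equal $1$ at $\zeta$. The upper bound holds for $|I|>\de$ because one of the cutoffs is nonzero, and for $|I|=\de$ because $\zeta\in\Pi_s-\Pi_s$.

Lemma \ref{overlap} and Plancherel's theorem now give, for each $r$,
\[
\Big\|\sum_{|I|=r}h_I\Big\|_2^2\lesssim L\sum_{|I|=r}\|h_I\|_\infty\|h_I\|_1\lesssim L^{n+2}\|f\|_\infty^2\|H_{I_0}\|_1 .
\]
The same bound holds for $\|\wt H_{I_0}\|_2^2$. There are $O(\log R)$ values of $r$, and $\|H_{I_0}\|_1\lesssim L\|f\|_2^2$ by \eqref{bessel}. The proposition follows. \qed

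\section{Proof of Theorem \ref{curvethm}}\label{sec5}

We use the notation of Theorem \ref{curvethm}. Put $l:=\lfloor k/2\rfloor$ and $l':=\lceil k/2\rceil$. The two terms in the definition of $d_l(m)$ agree at $m=4l-2$, and $(4l-2)+(4l'-2)=4k-4$. Write $p=m+m'$ with $m,m'\ge2$, where $m\le4l-2$ and $m'\le4l'-2$ if $p\le4k-4$, and where both inequalities are reversed otherwise. In either case,
\begin{equation}\label{numerology}
d_l(m)+d_{l'}(m')=e_k .
\end{equation}

\begin{proposition}\label{bilinear}
Let $\tau,\tau'\subset[0,1)$ be distinct nonadjacent dyadic intervals of length $c\ge1/N$. Then, with a constant depending on $c$,
\[
\int|F_\tau|^m|F_{\tau'}|^{m'}\lessapprox N^{e_k}\Big\|\sum_{|J|=1/N}|F_J|^m\Big\|_2\Big\|\sum_{|J|=1/N}|F_J|^{m'}\Big\|_2 .
\]
\end{proposition}

We first prove this proposition, and then deduce the theorem from it.

\subsection{Local decoupling}
The next lemma is the standard localization of \eqref{dec}. In this subsection, $l$ and $m$ are arbitrary.

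\begin{lemma}\label{localdec}
Let $l\ge1$ and $m\ge2$. Divide an interval in $[0,1]$ into $N$ intervals $J$ of length $h$, where $N$ is a power of $2$, and let $F_J$ be Schwartz functions on $\R^\nu$. Let $T:\R^\nu\to\cP_l$ be affine and $\La:\R^\nu\to\R^d$ be linear, both surjective. Suppose that
\[
T(\supp\wh F_J)\subset\theta_l(J),\qquad|T\zeta-T\zeta'|\lesssim h^l|\La(\zeta-\zeta')|\quad\text{for all }\zeta,\zeta'.
\]
Then $|\sum_JF_J|^m*w_\La\lessapprox N^{d_l(m)}\sum_J|F_J|^m*w_\La$ pointwise.
\end{lemma}

\begin{proof}
We can write $T=\wt T\circ\La$, where $\wt T$ is affine, surjective, and has Lipschitz constant $O(h^l)$. For fixed $z$, the Schwartz function $y\mapsto F_J(z+\La^Ty)G_{d,m}(y)$ has Fourier support in the $1$-neighborhood of $\La(\supp\wh F_J)$. The map $\wt T$ sends this set into $\theta_l(J)$, with a larger $C_0$. Apply the cylindrical form of \eqref{dec} to these functions, and use $G_{d,m}^m\sim W$.
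\end{proof}

For a dyadic interval $I\subset[0,1)$ with $|I|\ge1/N$, and a polynomial $Q$ of degree less than $k$, put
\[
\Sigma_IQ:=\big(|I|^{j-k}Q^{(j)}(s_I)\big)_{j=0}^{k-1},\qquad w_I:=w_{\Sigma_I}.
\]
The Fourier support of $F_I$ lies in $\theta_k(I)$, and $\Sigma_I$ maps this box to a cube of bounded size. Hence $F_I=F_I*\omega_I$ for a Schwartz function $\omega_I$ with Fourier support in $\theta_k(I)$ (with a larger $C_0$), to which \eqref{jensen} applies with $\La=\Sigma_I$. In particular,
\begin{equation}\label{locconst}
|F_I|^m\lesssim|F_I|^m*w_I .
\end{equation}

\begin{lemma}\label{steplem}
Let $1\le l\le k-1$ and $m\ge2$. Let $I,I'$ be dyadic intervals at distance at least $c$. Suppose that $h\in[1/N,|I|]$ is dyadic and that
\begin{equation}\label{stepcond}
|I|^{l+1}+|I'|^{k-l+1}\lesssim h^l .
\end{equation}
Then, with a constant depending on $c$,
\[
|F_I|^m*w_{I'}\lessapprox(|I|/h)^{d_l(m)}\sum_{J\subset I,\ |J|=h}|F_J|^m*w_{I'} .
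\]
\end{lemma}

\begin{proof}
Put $u=s_I$ and $v=s_{I'}$. For a polynomial $P$, let $\pi P$ be $(X-v)^l$ times the Taylor polynomial of degree $k-l-1$ of $P(X)/(X-v)^l$ at $u$. Then $\deg\pi P<k$. The linear map $\pi$ fixes every multiple of $(X-v)^l$ of degree less than $k$. Since $|u-v|\ge c$,
\begin{equation}\label{pibound}
|\pi P|\lesssim\sum_{j<k-l}|P^{(j)}(u)| .
\end{equation}
We apply Lemma \ref{localdec} with $\La=\Sigma_{I'}$ and
\[
T:\cP_k\to\cP_l,\qquad TP:=\frac{l!}{k!}\,(P-\pi P)^{(k-l)} .
\]
The linear part of $T$ takes $(X-u)^{k-l+j}$ to a nonzero multiple of $(X-u)^j$ for $0\le j<l$. So $T$ is surjective.

Let $P\in\theta_k(J)$, where $J\subset I$ and $|J|=h$. Then $\frac{l!}{k!}P^{(k-l)}\in\theta_l(J)$. Since $P\in\theta_k(I)$, \eqref{pibound} gives $|\pi P|\lesssim|I|^{l+1}\lesssim h^l$. Thus $TP\in\theta_l(J)$.

Finally, let $\deg Q<k$, and let $Q_1$ be the Taylor polynomial of degree $l-1$ of $Q$ at $v$. Since $\pi$ fixes $Q-Q_1$, we have $Q-\pi Q=Q_1-\pi Q_1$. Therefore
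\[
|Q-\pi Q|\lesssim\sum_{j<l}|Q^{(j)}(v)|\lesssim|I'|^{k-l+1}|\Sigma_{I'}Q|\lesssim h^l|\Sigma_{I'}Q| ,
\]
which is the remaining hypothesis of Lemma \ref{localdec}.
\end{proof}

\subsection{Proof of Proposition \ref{bilinear}}
We return to the values of $l,l',m,m'$ in \eqref{numerology}, and write $\langle g,g'\rangle=\int gg'$. Let $I\subset\tau$ and $I'\subset\tau'$ be dyadic intervals of length $r$. Let $h$ be dyadic, with $\max\{r^{1+1/k},1/N\}\le h\le r$. Below, $J\subset I$ and $J'\subset I'$ have length $h$.

Condition \eqref{stepcond} holds for dividing $I$ in degree $l$ against $w_{I'}$, because $k-l\ge l$ and $r^{l+1}\le h^l$. It also holds for dividing $I'$ in degree $l'$ against $w_J$, because $r^{l'+1}\le h^{l'}$ and $k-l'+1\ge l'$. The weights are even, so they can be moved from one factor to the other. Using \eqref{locconst} and Lemma \ref{steplem} twice each, we get
\begin{align*}
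\langle|F_I|^m,|F_{I'}|^{m'}\rangle
&\lesssim\langle|F_I|^m*w_{I'},|F_{I'}|^{m'}\rangle\\
&\lessapprox(r/h)^{d_l(m)}\sum_J\langle|F_J|^m*w_{I'},|F_{I'}|^{m'}\rangle\\
&\lesssim(r/h)^{d_l(m)}\sum_J\langle|F_J|^m*w_{I'},|F_{I'}|^{m'}*w_J\rangle\\
&\lessapprox(r/h)^{e_k}\sum_{J,J'}\langle|F_J|^m*w_J,|F_{J'}|^{m'}*w_{I'}\rangle .
\end{align*}
Translation does not change Fourier supports. So this inequality remains true if we convolve all first factors with one finite positive measure and all second factors with another. It can therefore be iterated.

Fix a small $\alpha>0$. We may assume that $N$ is large in terms of $\alpha$ and $c$. Choose dyadic numbers $r_0>r_1>\dots>r_M=1/N$ with $r_0\sim N^{-\alpha}$, $r_{i+1}\ge r_i^{1+1/k}$ and $M=O_\alpha(1)$. Divide $\tau$ and $\tau'$ into intervals of length $r_0$ by H\"older's inequality, and then apply the last inequality $M$ times. This gives
\[
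\int|F_\tau|^m|F_{\tau'}|^{m'}\lessapprox N^{p\alpha+e_k}\Big\langle\sum_{J\subset\tau}|F_J|^m*w_{J_1}*\dots*w_{J_M},\ \sum_{J'\subset\tau'}|F_{J'}|^{m'}*w_{J'_0}*\dots*w_{J'_{M-1}}\Big\rangle .
\]
Here $|J|=|J'|=1/N$, and $J_i,J_i'$ are the dyadic intervals of length $r_i$ containing $J,J'$. Apply the Cauchy--Schwarz inequality. For fixed $|I|$, the map $\Sigma_I$ is polynomial in $s_I$, so $M$ applications of Lemma \ref{removal} to each factor remove all the weights. Since $\alpha$ is arbitrary, the proposition follows. \qed

\subsection{Proof of Theorem \ref{curvethm} assuming Proposition \ref{bilinear}}
Now $J$ always has length $1/N$, and $F:=\sum_JF_J$. We first show that
\begin{equation}\label{restricted}
\|F\|_p^p\lessapprox N^{e_k}\max_J\|F_J\|_\infty^{p-4}\int\Big(\sum_J|F_J|^2\Big)^2 ,
\end{equation}
using the broad-narrow argument of Bourgain--Guth \cite{BG}. Normalize so that $\max_J\|F_J\|_\infty=1$. Fix $\alpha>0$ and a power of two $B$ with $B^\alpha\ge4$. Consider the dyadic intervals $I\subset[0,1)$ of lengths $B^i/N$, $i\ge0$.

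Given $x$ with $F(x)\ne0$, choose such an interval $I$ to maximize $|I|^{-\alpha}|F_I(x)|$. Then $|F(x)|\lesssim_BN^\alpha|F_I(x)|$. Suppose that $|I|>1/N$. By maximality, each of the $B$ subintervals $\tau$ of length $|I|/B$ satisfies $|F_\tau(x)|\le|F_I(x)|/4$. Those with $|F_\tau(x)|<|F_I(x)|/(2B)$ contribute less than $|F_I(x)|/2$ in total. So there are at least three others, and two of them are nonadjacent. We conclude that
\[
|F|^p\lesssim_BN^{p\alpha}\Big(\sum_J|F_J|^p+\sum_{|I|>1/N}\ \sum_{\tau,\tau'\subset I}|F_\tau|^m|F_{\tau'}|^{m'}\Big),
\]
where $\tau,\tau'$ are distinct and nonadjacent, of length $|I|/B$.

Rescale $I$ to $[0,1)$ and apply Proposition \ref{bilinear} with $c=1/B$. Since $|F_J|\le1$ and $m,m'\ge2$, the terms belonging to $I$ have integral $\lessapprox N^{e_k}\int(\sum_{J\subset I}|F_J|^2)^2$. We sum over the intervals of each length, and then over the $O(\log N)$ lengths. As $|F_J|^p\le|F_J|^4$ and $\alpha$ is arbitrary, \eqref{restricted} follows.

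It remains to sort the functions by height. For $\la\in2^\Z$, put
\[
E_{J,\la}:=\{\la\le|F_J|<2\la\},\qquad F_J^\la:=(F_J1_{E_{J,\la}})*\omega_J,\qquad F^\la:=\sum_JF_J^\la .
\]
Then $F=\sum_\la F^\la$. Each $F_J^\la$ is a Schwartz function with Fourier support in $\theta_k(J)$. By \eqref{jensen}, $|F_J^\la|\lesssim\la$ and $|F_J^\la|^2\lesssim\la^21_{E_{J,\la}}*w_J$. So \eqref{restricted} and Lemma \ref{removal} give
\begin{equation}\label{heights}
\sum_\la\|F^\la\|_p^p\lessapprox N^{e_k}\sum_\la\int\Big(\sum_J\la^{\frac p2}1_{E_{J,\la}}\Big)^2\le N^{e_k}\int\Big(\sum_J|F_J|^{\frac p2}\Big)^2 .
\end{equation}

At a given point, only logarithmically many heights matter. Put $H:=(\sum_J|F_J|^p*w_J)^{1/p}$, which is positive unless all $F_J$ vanish. Since $|F^\la|\lesssim N\la$, the terms with $\la<H(x)/N$ contribute $O(H(x))$ to $F(x)$. The terms with $\la>H(x)$ contribute
\[
\lesssim\sum_J\big(|F_J|1_{\{|F_J|>H(x)\}}\big)*w_J(x)\le H(x)^{1-p}\sum_J|F_J|^p*w_J(x)=H(x).
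\]
Hence $|F|^p\lesssim H^p+(\log2N)^p\sum_\la|F^\la|^p$. Now integrate, using \eqref{heights} and
\[
\int H^p\lesssim\sum_J\|F_J\|_p^p\le\int\Big(\sum_J|F_J|^{\frac p2}\Big)^2 .
\]
This proves the theorem. \qed

\section{Proof of Theorem \ref{mainest}}\label{sec6}

Put $q:=p/2$, which is an even integer. For dyadic $r\in[\de,\eta]$, define
\[
\cE(r):=\int\Big(\sum_{I\subset I_0,\ |I|=r}|F_I|^q\Big)^2,
\]
where the intervals are dyadic. Theorem \ref{mainest} says that $\de^p\cE(\eta)\lesssim L^CR^{-\kappa}\cE(\de)$.

\subsection{Freezing the coefficients}
Choose a smooth partition of unity on the range $|c|\lesssim R$, consisting of $O(\eta^{-1}\log R)$ functions of the form
\[
\varphi_a\Big(\frac{c-a}{\eta(1+|a|)}\Big),\qquad\varphi_a\text{ in a bounded subset of }C_c^\infty([-1,1]).
\]
Applying it to each of $c_2(s,\zeta),\dots,c_n(s,\zeta)$ splits $F_s$ into $O(L^C)$ pieces $F_s^{\vec a}$, indexed by $\vec a=(a_2,\dots,a_n)$. By \eqref{jensen},
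\[
|F_s^{\vec a}|^q\lesssim|F_s|^q*w_{\La(s)},\qquad\La(s)\zeta:=\Big(\frac{c_j(s,\zeta)}{\eta(1+|a_j|)}\Big)_{j=2}^n .
\]
This map is polynomial in $s$, so $\|\sum_s|F_s^{\vec a}|^q\|_2\lessapprox\|\sum_s|F_s|^q\|_2$ by Lemma \ref{removal}. It is therefore enough to treat one $\vec a$. That is, we may assume that
\begin{equation}\label{frozen}
|c_j(s,\zeta)-a_j|\le\eta(1+|a_j|)\qquad(2\le j\le n,\ s\in S,\ \zeta\in\supp\wh F_s),
\end{equation}
and that some $F_s$ is nonzero. Define
\[
\rho(r):=\max_{2\le j\le n}|a_j|r^j .
\]
The definition of $\Pi_s$ gives $\rho(\de)\sim1$. On $\Pi_s$ we have $|c_1|\lesssim LR^{1/2}=o(R)$, so \eqref{nondeg} gives $\rho(1)\sim R$.

We say that a dyadic scale $r\in[L^{n+1}\de,\eta]$ has \emph{type} $k\in\{2,\dots,n\}$ if
\[
|a_j|r^j\le\eta|a_k|r^k\qquad\text{for all }j\in\{2,\dots,n\}\setminus\{k\}.
\]
If $r$ has no type, then $\eta<|a_j|r^j/(|a_k|r^k)\le1$ for some $j\ne k$. For each pair $(j,k)$, this confines $r$ to an interval whose endpoints have ratio at most $1/\eta=K^{n/\e}$. Hence at most $C/\e$ powers of $K$ in $[L^{n+1}\de,\eta]$ have no type.

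\begin{proposition}\label{recursion}
If $r$ has type $k$, then
\[
\cE(r)\lessapprox K^nL^{e_k}\,\cE(r/L)+K^{e_k}\,\cE(r/K).
\]
\end{proposition}

Let us derive Theorem \ref{mainest} from this proposition. Put $Z(r):=r^{-p}\rho(r)^\kappa\cE(r)$. Since $\kappa\le2$ and $k\kappa\le n\kappa\le\frac p2+2$, we have
\[
e_k\le p-k\kappa .
\]
If $r$ has type $k$, then $\rho(r)=|a_k|r^k\le M^k\rho(r/M)$ for every $M$. So the proposition gives
\begin{equation}\label{Z1}
Z(r)\lessapprox K^nZ(r/L)+Z(r/K).
\end{equation}
At any scale, H\"older's inequality gives $\cE(r)\le M^p\cE(r/M)$ for dyadic $1\le M\le r/\de$. Since $\rho(r)\le M^n\rho(r/M)$, it follows that
\begin{equation}\label{Z2}
Z(r)\le M^{2n}Z(r/M).
\end{equation}

Start from $r=\eta$, which is a power of $K$. As long as $r\ge L^{n+1}\de$, apply \eqref{Z1} if $r$ has a type, and \eqref{Z2} with $M=K$ otherwise. Once $r<L^{n+1}\de$, apply \eqref{Z2} with $M=r/\de$, at a cost of $L^C$. Each resulting chain of scales has at most $\e^{-2}$ steps, so there are $O_\e(1)$ chains. In each chain, at most $1/\e$ steps pass from $r$ to $r/L$, and at most $C/\e$ steps start at a scale with no type. These steps cost $K^{C/\e}=L^C$ altogether, and the other steps cost $\lessapprox1$. Thus $Z(\eta)\lesssim L^CZ(\de)$. Since $\rho(\eta)\gtrsim\eta^nR$ and $\rho(\de)\sim1$, this is the assertion of Theorem \ref{mainest}.

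\subsection{Proof of Proposition \ref{recursion}}
Fix a dyadic interval $I\subset I_0$ of length $r$. We claim that, for $s=s_I+ru\in S\cap I$ and $\zeta\in\supp\wh F_s$,
\begin{equation}\label{monomial}
\Big|\frac{\phi_\zeta(s_I+rX)}{a_kr^k}-(X-u)^k\Big|\lesssim\eta .
\end{equation}
To prove this, expand $\phi_\zeta(s_I+rX)=\sum_jc_j(s)r^j(X-u)^j$, and note that $|a_k|r^k=\rho(r)\gtrsim(r/\de)^2$.
\begin{itemize}
\item For $j=0,1$, we have $r^j|c_j(s)|\le2Lr/\de\lesssim\eta\rho(r)$, because $r/\de\ge L/\eta$.
\item For $2\le j\le n$, \eqref{frozen} gives $r^j|c_j(s)-a_j|\lesssim\eta\rho(r)$. Moreover, $r^j|a_j|\le\eta\rho(r)$ unless $j=k$.
\item For $j>n$, we have $r^j|c_j(s)|\lesssim r^{n+1}R\lesssim r\rho(r)\le\eta\rho(r)$.
\end{itemize}
This proves \eqref{monomial}.

Define a surjective affine map $T_I:\R^{n+1}\to\cP_k$ by
\[
T_I\zeta:=X^k+\frac1{a_kr^k}\sum_{j<k}c_j(s_I,\zeta)\,r^jX^j .
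\]
For a dyadic interval $J\subset I$, put $\wt J:=(J-s_I)/r$. Since $\eta\le L^{-k}$, \eqref{monomial} shows that
\begin{equation}\label{boxes}
T_I(\supp\wh F_J)\subset\theta_k(\wt J)\qquad\text{whenever }|J|\ge r/L .
\end{equation}

We now split $g_I:=|F_I|^q$ into high and low frequencies. With $\La_I$ as in \eqref{LaI}, put
\[
\wt\La_I:=K^n\rho(r)^{-1}\La_I,\qquad\wh{g_I^{\,\rm lo}}(\zeta):=\beta(\wt\La_I\zeta)\,\wh{g_I}(\zeta),\qquad g_I^{\rm hi}:=g_I-g_I^{\rm lo}.
\]
Then $\cE(r)\le2\|\sum_Ig_I^{\rm hi}\|_2^2+2\|\sum_Ig_I^{\rm lo}\|_2^2$.

\medskip
\noindent\emph{The high part.} By \eqref{monomial}, $\sup_I|\phi_\zeta|\lesssim\rho(r)$ on $\supp\wh F_I$. Because $q$ is even and $\phi_\zeta$ is linear in $\zeta$, the same holds on $\supp\wh{g_I}$. On the Fourier support of $g_I^{\rm hi}$, we have in addition $\osc_I\phi_\zeta\gtrsim K^{-n}\rho(r)$, by \eqref{osc}. Lemma \ref{overlap} and Plancherel's theorem give
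\[
\Big\|\sum_Ig_I^{\rm hi}\Big\|_2^2\lesssim K^n\sum_I\|g_I\|_2^2=K^n\sum_I\|F_I\|_p^p .
\]
In view of \eqref{boxes}, the cylindrical form of Theorem \ref{curvethm} applies to each $F_I$, with $N=L$. So the right hand side is
\[
\lessapprox K^nL^{e_k}\sum_I\int\Big(\sum_{J\subset I,\ |J|=r/L}|F_J|^q\Big)^2\le K^nL^{e_k}\,\cE(r/L).
\]

\medskip
\noindent\emph{The low part.} The affine map $T\zeta:=\frac1k(T_I\zeta)'$ is onto $\cP_{k-1}$. By \eqref{boxes}, it sends $\supp\wh F_J$ into $\theta_{k-1}(\wt J)$ for $|J|=r/K$. It involves only $c_1(s_I),\dots,c_{k-1}(s_I)$, and
\[
|T\zeta-T\zeta'|\lesssim\rho(r)^{-1}|\La_I(\zeta-\zeta')|\le K^{-(k-1)}|\wt\La_I(\zeta-\zeta')| .
\]
By \eqref{jensen}, and Lemma \ref{localdec} with $l=k-1$, $m=q$ and $h=1/K$,
\[
|g_I^{\rm lo}|\lesssim|F_I|^q*w_{\wt\La_I}\lessapprox K^{d_{k-1}(q)}\Big(\sum_{J\subset I,\ |J|=r/K}|F_J|^q\Big)*w_{\wt\La_I}.
\]
We sum over $I$ and remove the weights by Lemma \ref{removal}, as $\wt\La_I$ is polynomial in $s_I$. The result is
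\[
\Big\|\sum_Ig_I^{\rm lo}\Big\|_2^2\lessapprox K^{2d_{k-1}(q)}\,\cE(r/K).
\]
Finally, $2d_{k-1}(q)=\max\{\frac p2-2,\,p-4k+4\}\le e_k$, since $k\ge2$. This proves Proposition \ref{recursion}, and with it Theorems \ref{mainest} and \ref{mainthm}. \qed

\end{document}
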